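# A short elementary proof of the feasibility conditions for MIMO interference alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Ruan, Lau and Win says that interference alignment is almost surely possible when the linear parts of the alignment equations are linearly independent. We prove it in half a page by extending a field embedding, using only that $\mathbb C$ is algebraically closed and uncountable. We also give short proofs of its four corollaries. The hardest of these, on symmetric networks, reduces to counting the cells of three staircases.

## 1. The theorem and its known proofs

### Setting

A network has $K$ users. User $k$ has $M_k$ transmit antennas, $N_k$ receive antennas and $d_k\le\min(M_k,N_k)$ streams. A *channel* is a family of matrices $H_{kj}\in\mathbb C^{N_k\times M_j}$. It is *solvable* if there are $U_k\in\mathbb C^{N_k\times d_k}$ and $V_k\in\mathbb C^{M_k\times d_k}$ with

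$$
U_k^{*}H_{kj}V_j=0\quad(k\ne j),\qquad \det(U_k^{*}H_{kk}V_k)\ne0\quad(\text{all }k). \tag{1}
$$

The channel entries are independent random variables with continuous distributions. We use only that these distributions have no atoms.

Write

$$
H_{kj}=\begin{pmatrix}A_{kj}&B_{kj}\\ C_{kj}&D_{kj}\end{pmatrix},\qquad A_{kj}\in\mathbb C^{d_k\times d_j}.
$$

As in [1, 2, 8], we look for solutions of the form $U_k^*=(I\;\;X_k)$ and $V_j=\binom{I}{Y_j}$. Then

$$
U_k^{*}H_{kj}V_j=A_{kj}+X_kC_{kj}+B_{kj}Y_j+X_kD_{kj}Y_j. \tag{2}
$$

The matrix called $\mathbf H_{\rm all}$ in [1] is the matrix of the linear map

$$
L(X,Y)=\bigl(X_kC_{kj}+B_{kj}Y_j\bigr)_{k\ne j}.
$$

So $\mathbf H_{\rm all}$ has full row rank exactly when $L$ is onto.

**Theorem 1** ([1, Theorem 3.2]). *Fix any values of the blocks $B,C,D$ for which $L$ is onto. Then the channel is solvable with probability one over the blocks $A$.*

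The solvable channels form a Borel set, since they are a projection of the $\sigma$-compact set defined by (1). Fubini's theorem therefore gives the unconditional form as well: almost surely, if $\mathbf H_{\rm all}$ has full row rank, then (1) has a solution.

### Previous proofs

- The simplest earlier argument I know is that of Razaviyayn, Lyubeznik and Luo [2]. They apply it to special networks, but it works in general. By the implicit function theorem, the values of $A$ for which the equations can be solved contain a ball. By Chevalley's theorem they form a constructible set. Hence they contain a nonempty Zariski open set. The determinant condition in (1) needs a separate genericity argument. Chevalley's theorem is also used in the later work [7].
- Bresler, Cartwright and Tse treat symmetric networks with $M=N$. They use the theorem on the dimension of fibres in [3] and Schubert calculus in [4].
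- González, Beltrán and Santamaría [5] prove the general criterion and its converse by algebraic geometry and differential topology. The converse also appears in [6].
- The proof in [1] passes through algebraic independence and the Nullstellensatz. Its Lemma 3.3 asserts that algebraically independent polynomials have a common zero. This is false as stated: $1+x$ and $1+y+xy$ have none.

### What is new

The results proved here are known. The contribution is their proofs.

1. Section 2 proves Theorem 1 without Chevalley's theorem, the implicit function theorem, the Nullstellensatz or any dimension theory. It obtains the equations and the determinant condition of (1) in the same step.
2. Sections 3–5 prove Corollaries 3.1–3.4 of [1]. One limit argument (Lemma 4) and one count (equation (5)) replace the block eliminations used in [1] for symmetric networks.

Transporting a solution along a field embedding is a classical idea, which underlies the generic points of van der Waerden and Weil. I have not seen it used for this problem. It saves work because the theorem asks only for probability one, so we may discard countably many hypersurfaces of channels. Chevalley's theorem confines the exceptions to a single hypersurface. That refinement is not part of Theorem 1, and we do not prove it.

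## 2. Proof of Theorem 1

Recall that elements are *algebraically independent* over a field $F$ if they satisfy no nonzero polynomial relation with coefficients in $F$. If $F\subset\mathbb C$ is countable, only countably many complex numbers are algebraic over $F$.

**Lemma 2.** *Let $F\subset\mathbb C$ be a countable field. Let $f_1,\dots,f_s\in F[x_1,\dots,x_v]$ have no constant terms, and suppose their linear parts define a surjection $\ell:\mathbb C^v\to\mathbb C^s$. Let $a_1,\dots,a_s\in\mathbb C$ be algebraically independent over $F$. Then the system $f_i(\xi)=a_i$ has a solution $\xi\in\mathbb C^v$ at which no nonzero polynomial in $F[x]$ vanishes.*

*Proof.* Let $P$ be a nonzero polynomial over $F$, with lowest nonzero homogeneous part $P_e$. The degree-$e$ part of $P(f_1,\dots,f_s)$ is $P_e\circ\ell$, which is nonzero because $\ell$ is onto. So the $f_i$, like the $a_i$, are algebraically independent over $F$. Hence $f_i\mapsto a_i$ defines a field embedding
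$$\sigma:F(f_1,\dots,f_s)\to\mathbb C$$
that fixes $F$.

Extend $\sigma$ to $F(x_1,\dots,x_v)$ by adjoining the $x_i$ one at a time. Let $E$ be the field on which $\sigma$ is defined so far.

- If $x_i$ is algebraic over $E$, apply $\sigma$ to the coefficients of its minimal polynomial, and send $x_i$ to any complex root of the result.
- Otherwise, send $x_i$ to any complex number that is transcendental over the countable field $\sigma(E)$.

Put $\xi_i=\sigma(x_i)$. Then $g(\xi)=\sigma(g)$ for every $g\in F[x]$. Thus $f_i(\xi)=a_i$, and $g(\xi)\neq0$ whenever $g\ne0$. ∎

*Proof of Theorem 1.* Reveal the entries of the blocks $A$ one at a time, starting with the blocks $A_{kk}$. Almost surely, each entry avoids the countably many numbers that are algebraic over the field generated by $B,C,D$ and the earlier entries.

Let $F$ be the field generated by the entries of $B,C,D$ and of all the $A_{kk}$. Then, almost surely, every $\det A_{kk}$ is nonzero, and the entries $a_1,\dots,a_s$ of the matrices $-A_{kj}$ with $k\neq j$ are algebraically independent over $F$.

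Let $x$ list the entries of $X$ and $Y$. By (2), the equations in (1) read $f_i(x)=a_i$, where the $f_i\in F[x]$ have no constant terms and have linear part $L$. Each determinant in (1) is a nonzero element of $F[x]$, because its constant term is $\det A_{kk}$. So the point $\xi$ of Lemma 2 satisfies all of (1). ∎

This completes the proof of the main theorem. The lowest-degree observation that opens the proof of Lemma 2 is due to [1, Lemma 3.1].

## 3. The converse and scaling

The rest of the paper concerns the corollaries. Call a network *feasible* if its channel is almost surely solvable. A *link* is a pair $(k,j)$ with $k\ne j$. For a set $S$ of links, let $R(S)$ be its set of receivers $k$ and $T(S)$ its set of transmitters $j$. Put $n_k=N_k-d_k$ and $m_j=M_j-d_j$.

**Proposition 3.**

- **(a)** *If $L$ is onto for one choice of $B,C$, then it is onto almost surely, and the network is feasible* ([1, Corollary 3.1]).
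- **(b)** *Conversely, if the network is feasible, then $L$ is onto for some $B,C$* ([5]). *In particular* ([2]), *every set $S$ of links satisfies*
$$
\sum_{(k,j)\in S}d_kd_j\le\sum_{k\in R(S)}d_kn_k+\sum_{j\in T(S)}d_jm_j. \tag{3}
$$
- **(c)** *Multiplying all $M_k,N_k,d_k$ by a positive integer $c$ preserves feasibility* ([1, Corollary 3.2]).

*Proof.* By the revealing argument of Section 2, the channel entries are almost surely algebraically independent over $\mathbb Q$. Call such a channel *generic*.

(a) Some minor of $\mathbf H_{\rm all}$ using all its rows is a nonzero integer polynomial in the channel entries. It does not vanish at a generic channel. Now apply Theorem 1.

(b) We extend a derivation in place of an embedding. A derivation $\delta:E\to\mathbb C$ on a subfield $E\subset\mathbb C$ extends to $E(z)$ for every $z\in\mathbb C$ [9, Ch. VIII, §5]. If $z$ is transcendental over $E$, take $\delta z=0$. If $z$ has minimal polynomial $\mu$, take $\delta z=-\mu^\delta(z)/\mu'(z)$, where $\mu^\delta$ is obtained by applying $\delta$ to the coefficients.

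Choose a generic channel with a solution $W_k=U_k^*$, $V_j$. Given any complex matrices $\dot H_{kj}$, genericity gives a derivation $\delta:\mathbb Q(H)\to\mathbb C$ with $\delta H_{kj}=\dot H_{kj}$. Extend it to the entries of $W$ and $V$, and apply it to $W_kH_{kj}V_j=0$:

$$
(\delta W_k)H_{kj}V_j+W_kH_{kj}(\delta V_j)=-W_k\dot H_{kj}V_j\qquad(k\ne j).
$$

The right sides can be prescribed arbitrarily, since $W_k$ and $V_j$ have full rank. So the map

$$
(\dot W,\dot V)\mapsto\bigl(\dot W_kH_{kj}V_j+W_kH_{kj}\dot V_j\bigr)_{k\ne j}
$$

is onto. Change bases in each $\mathbb C^{N_k}$ and $\mathbb C^{M_j}$ so that $W_k=(I\;\;0)$ and $V_j=\binom I0$. The transformed channel has $A_{kj}=0$ for $k\ne j$. The map above becomes that channel's $L$, applied to the second blocks of $\dot W$ and $\dot V$. So this $L$ is onto.

The components of $L$ indexed by $S$ involve only $X_k$ for $k\in R(S)$ and $Y_j$ for $j\in T(S)$. Comparing dimensions gives (3).

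(c) Take $B,C$ from (b) and replace them by $B_{kj}\otimes I_c$ and $C_{kj}\otimes I_c$. The new map is a direct sum of $c^2$ copies of $L$, so it is onto. Apply (a). ∎

## 4. Assigning equations to streams

Let $x_{kp}$ and $b_{kjp}$ be the $p$-th rows of $X_k$ and $B_{kj}$. Let $y_{jq}$ and $c_{kjq}$ be the $q$-th columns of $Y_j$ and $C_{kj}$. The components of $L$ are the linear forms

$$
x_{kp}\,c_{kjq}+b_{kjp}\,y_{jq}. \tag{4}
$$

There is one for each *cell* $(p,q)$ in the $d_k\times d_j$ grid of each link $(k,j)$.

As in [1], an *assignment* gives each cell either to its receive stream $(k,p)$ or to its transmit stream $(j,q)$. We call it a *threshold assignment* if each link has real weights $\alpha_{kj}(p)$ and $\beta_{kj}(q)$ such that

- $\alpha_{kj}(p)<\beta_{kj}(q)$ for the cells given to the receiver, and
- $\alpha_{kj}(p)>\beta_{kj}(q)$ for the cells given to the transmitter.

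For example, on any link the receiver may take any set of whole rows (use $\beta=0$ and $\alpha=\pm1$). For an integer $h$, it may also take the staircase $p+q\le h$ (use $\alpha=p$ and $\beta=h+\frac12-q$), or its complement (negate both weights). Such shapes also index the Schubert classes used in [4].

**Lemma 4.** *Suppose a threshold assignment gives at most $n_k$ cells to each receive stream $(k,p)$ and at most $m_j$ cells to each transmit stream $(j,q)$. Then the network is feasible.*

*Proof.* For each $k$, choose the vectors $c_{kjq}\in\mathbb C^{n_k}$ so that any $n_k$ or fewer are linearly independent. Vandermonde vectors will do. Choose the vectors $b_{kjp}\in\mathbb C^{m_j}$ likewise for each $j$.

For $t>1$, multiply $b_{kjp}$ by $t^{\alpha_{kj}(p)}$ and $c_{kjq}$ by $t^{\beta_{kj}(q)}$. Divide each form (4) by the larger of its two powers of $t$, and let $t\to\infty$. The form tends to $x_{kp}c_{kjq}$ if its cell belongs to the receiver, and to $b_{kjp}y_{jq}$ otherwise.

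Limit forms belonging to different streams involve disjoint sets of variables. Those belonging to one stream are independent, by the choice of vectors. So the limit forms are linearly independent, and hence so are the forms for large finite $t$. Apply Proposition 3(a). ∎

## 5. The symmetric and divisible cases

**Corollary 5** ([1, Corollary 3.3]). *Let $M_k=M$, $N_k=N$ and $d_k=d$ for all $k$, with $\min(M,N)\ge2d$. The network is feasible if and only if $M+N\ge(K+1)d$.*

*Proof.* The case $K=1$ is trivial, so let $K\ge2$. Put $m=M-d\ge d$ and $n=N-d\ge d$. The condition reads $m+n\ge(K-1)d$. It is necessary by (3), applied to the set of all links.

For sufficiency, sort the links into $K-1$ classes by the value of $j-k$ modulo $K$, as in [1, 3]. Each receiver and each transmitter lies on exactly one link of each class. Write $n=ud+r$ with $u\ge1$ and $0\le r<d$.

If $u\ge K-2$, give one class wholly to the transmitters and the other classes wholly to the receivers. Lemma 4 applies.

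Otherwise, give $u-1$ classes wholly to the receivers and $K-3-u$ classes wholly to the transmitters. In the three remaining classes, give the receiver the cells with

$$
p+q\le r,\qquad p+q\le d+r,\qquad p+q>d,
$$

respectively. For $1\le z\le 2d$, with brackets denoting indicators,

$$
[z\le r]+[z\le d+r]+[z>d]=1+\bigl[\,z\bmod d\in\{1,\dots,r\}\,\bigr]. \tag{5}
$$

If either $p$ or $q$ is fixed, $z=p+q$ runs once through the residues modulo $d$. So each row, and each column, has $d+r$ receiver cells in the three grids together.

Over all classes, each row and each column therefore has $(u-1)d+d+r=n$ receiver cells. Every receive stream gets $n$ cells, and every transmit stream gets $(K-1)d-n\le m$ cells. Apply Lemma 4. ∎

The worked example of [1] has $K=4$, $M=7$, $N=8$ and $d=3$. Here the whole construction is the following picture, where R marks the receiver's cells and T the transmitter's.

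```
R T T      R R R      T T R
T T T      R R R      T R R
T T T      R R T      R R R
```

For the last corollary we use a matching, as [2] does when $d$ divides all the antenna numbers.

**Corollary 6** ([1, Corollary 3.4]). *Let $d_k=d$ for all $k$, and suppose that $d$ divides every $N_k$ or that $d$ divides every $M_k$. The network is feasible if and only if every set $S$ of links satisfies*

$$
d\,|S|\le\sum_{k\in R(S)}n_k+\sum_{j\in T(S)}m_j. \tag{6}
$$

*Proof.* Necessity is (3). Transposing (1) exchanges transmitters and receivers, so for sufficiency we may assume that $d$ divides every $n_k$.

Give each receive stream $(k,p)$ a set of $n_k/d$ slots, and each transmitter $j$ a set of $m_j$ slots. Row $p$ of link $(k,j)$ may occupy a slot of $(k,p)$ or a slot of $j$.

Let $Z$ be any set of rows. Let $S_p$ be the set of links whose $p$-th row lies in $Z$, and let $S=\bigcup_pS_p$. Apply (6) to each $S_p$, divide by $d$, and sum over $p=1,\dots,d$:

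$$
|Z|\le\sum_{p=1}^d\ \sum_{k\in R(S_p)}\frac{n_k}{d}+\sum_{j\in T(S)}m_j.
$$

The right side is the number of slots available to $Z$. Hall's theorem [10] says that when this holds for every $Z$, all rows can be placed in distinct slots.

Give each row wholly to the side that owns its slot. This is a threshold assignment. Receive stream $(k,p)$ gets at most $n_k/d$ rows, hence at most $n_k$ cells. Transmit stream $(j,q)$ gets one cell from each of at most $m_j$ rows. Apply Lemma 4. ∎

## References

1. L. Ruan, V. K. N. Lau and M. Z. Win, *The feasibility conditions for interference alignment in MIMO networks*, IEEE Trans. Signal Process. 61 (2013). arXiv:1211.3484.
2. M. Razaviyayn, G. Lyubeznik and Z.-Q. Luo, *On the degrees of freedom achievable through interference alignment in a MIMO interference channel*, IEEE Trans. Signal Process. 60 (2012). arXiv:1104.0992.
3. G. Bresler, D. Cartwright and D. Tse, *Settling the feasibility of interference alignment for the MIMO interference channel: the symmetric square case*. arXiv:1104.0888.
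4. G. Bresler, D. Cartwright and D. Tse, *Feasibility of interference alignment for the MIMO interference channel*, IEEE Trans. Inf. Theory 60 (2014). arXiv:1303.5678.
5. Ó. González, C. Beltrán and I. Santamaría, *A feasibility test for linear interference alignment in MIMO channels with constant coefficients*, IEEE Trans. Inf. Theory 60 (2014). arXiv:1202.0186.
6. L. Ruan, V. K. N. Lau and M. Z. Win, *Generalized interference alignment, Part I: Theoretical framework*. arXiv:1503.06358.
7. G. Sridharan, S. Liu and W. Yu, *Role of interference alignment in wireless cellular network optimization*. arXiv:1609.07866.
8. C. M. Yetis, T. Gou, S. A. Jafar and A. H. Kayran, *On feasibility of interference alignment in MIMO interference networks*, IEEE Trans. Signal Process. 58 (2010). arXiv:0911.4507.
9. S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.
10. P. Hall, *On representatives of subsets*, J. London Math. Soc. 10 (1935), 26–30.
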